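\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[final]{hyperref}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\l{\lambda}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\hh}{\mathfrak h}
\newcommand{\te}{\tilde E}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{De Branges functions of singular Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

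\begin{document}
\sloppy

\begin{abstract}
Baranov, Belov and Poltoratski found a linear condition which describes the de Branges functions of $L^2$ perturbations of the free Schr\"odinger operator on an interval. We extend their theorem to $L^p$ perturbations, $1\le p\le2$, of any nonnegative decreasing potential, however singular, and to $L^2$ perturbations of regularly growing convex potentials $V$ on a half-line, under the sharp condition $\int dx/V<\infty$. We also replace the smallness assumption in their existence statement by a necessary and sufficient condition, and find the optimal constant in it.
\end{abstract}

\maketitle

\section{Introduction}

In the Krein--de Branges theory a second order differential operator with discrete spectrum is encoded by one entire function of the Hermite--Biehler class. To use this correspondence in inverse problems one has to know which functions come from a given class of operators.

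Baranov, Belov and Poltoratski \cite[Theorem 2]{BBP} answered this question for Schr\"odinger operators with potentials $q\in L^2(0,1)$; see also the survey \cite{MPZ}. Their theorem has three parts. First, a suitably normalized de Branges function $\mathsf A+i\mathsf B$ of Cartwright class and type $1$ comes from such an operator exactly when
\begin{equation}\label{bbp}
z\big(\mathsf A(z)\cos z-\mathsf B(z)\sin z\big)=f(z)-f(0)
\end{equation}
for a real even $f$ in the Paley--Wiener space $PW_2$. Second, the pair $(\sin z,\cos z)$ may be replaced by the pair of any other operator of the class. Third, every sufficiently small $f$ occurs. Thus a nonlinear family of functions is singled out by a linear condition.

The proof in \cite{BBP} starts from a known description of the spectra. For regular operators such descriptions exist for $L^p$ potentials \cite{Chelkak} and for distributions \cite{HM}, and Korotyaev's description of Jost functions \cite{Kor} is closely related to \eqref{bbp}. For perturbations of a singular potential $V$, the published characterizations closest to our subject concern explicitly solvable $V$. These are Bessel operators with integer angular momentum \cite{AHM,Serier}, and the harmonic oscillator with $q',xq\in L^2$ \cite{CKK,CK}.

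In this paper we show that the linear criterion depends neither on explicit solutions nor on eigenvalue asymptotics. All three statements hold over \emph{every} nonincreasing background $V\ge0$ on $(0,1]$, with $q\in L^p$, $1\le p\le2$. Examples are $l(l+1)x^{-2}$ with real $l\ge0$, $x^{-\alpha}$ and $e^{1/x}$. On a half-line they hold for $q\in L^2$ and convex $V$ of regular growth if and only if $\int dx/V<\infty$. This includes $|x|^\alpha$ for all $\alpha>1$ and the Morse potential studied in \cite{Lagarias}. The role of $PW_2$ is played by the transforms of $L^p$ functions with respect to the squared solutions of the background equation. The third statement becomes global: we find the exact range of the map from potentials to this space and prove that the map is an analytic diffeomorphism onto it. In the setting of \eqref{bbp} the best bound for $\|f\|_2$ turns out to be $\sqrt{3\pi/8}$.

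The proof uses several classical ideas: transformation operators \cite{March}, their Cauchy data \cite{RS}, and Borg's completeness of products of solutions, which for regular equations were linearized in \cite{Horvath}. The plan of combining a local theorem with explicit changes of finitely many spectral data comes from \cite{PT,Chelkak}. Our two main steps are energy estimates which linearize products of solutions over a singular background, and a density theorem for the orbits of these explicit changes.

\textbf{Organization of the paper.} Section \ref{prelim} contains the definitions and two uniqueness lemmas. The main theorem is stated and proved in Section \ref{main}. In Section \ref{horv} we deduce an extension of Horv\'ath's theorem. Section \ref{sharp} deals with sharpness.

\section{Preliminaries}\label{prelim}

\subsection{De Branges spaces}
We write entire functions as $E=A+iB$, where $A$ and $B$ are real on $\R$, and put
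$$
[E_1,E_2]=A_1B_2-B_1A_2,\qquad
k_E(\l,\mu)=\frac{A(\l)B(\mu)-B(\l)A(\mu)}{\l-\mu}.
$$
We call $E$ a \emph{de Branges function} if $|E(\l)|>|E(\bar\l)|$ in $\C_+$ and $E$ has no real zeros. Equivalently, $k_E(\l,\bar\l)>0$ for all $\l\in\C$. Then $|A|,|B|\le|E|$ in $\C_+$, and the zeros of $A$ and $B$ are real, simple and interlacing. The de Branges space $\HH(E)$ has the reproducing kernels $k_E(\cdot,\bar\mu)$. We need three standard facts, see \cite{dB}.
\begin{itemize}
\item[(D1)] If $F\in\HH(E)$, $w\in\C$ and $F(w)=0$, then $F/(\l-w)\in\HH(E)$.
\item[(D2)] If multiplication by $\l$ is densely defined in $\HH(E)$, then the kernels at the zeros of $A$ form an orthogonal basis, and so do the kernels at the zeros of $B$ (Theorems 22 and 29 of \cite{dB}).
\item[(D3)] A real entire function $H$ of bounded type in $\C_+$ with $H(iy)=o(y)$, $y\to+\infty$, is constant (Krein's theorem and the Phragm\'en--Lindel\"of principle).
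\end{itemize}

\subsection{Schr\"odinger operators}
We consider the equation $-u''+(V+q)u=\l u$ on $I=(a,b]$ in one of two settings:
\begin{itemize}
\item[(I)] $I=(0,1]$, $V\ge0$ is locally bounded, and $1\le p\le2$;
\item[(II)] $I=(-\infty,-1]$, $V\ge1$ is nonincreasing, $\int_I dx/V<\infty$, and $p=2$.
\end{itemize}
Here $q$ belongs to the real space $L^p=L^p(I)$, and $p'$ is the conjugate exponent. We do not take the square root of $\l$, so no positivity of the perturbed operator is needed.

Let $\FF_x$ be the closure of $C_c^\infty(a,x)$ with respect to the form $\hh[f]=\int(|f'|^2+V|f|^2)$. At $a$ we impose the Friedrichs condition. For $q=0$ the Dirichlet and Neumann conditions at $b$ give discrete spectra $\{\l_n\}$ and $\{\mu_n\}$, where $0<\mu_1<\l_1<\mu_2<\dots$, with real orthonormal eigenfunctions $\varphi_n$ and $\psi_n$. There is a solution $u=u_\l=u(\cdot,\l)$ of the unperturbed equation which satisfies the condition at $a$, is real entire in $\l$, and is nontrivial for each $\l$ \cite[Section 2]{KST}. We fix one.

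Green's formula gives $u'\bar u(x)=\int_a^x(|u'|^2+(V-\l)|u|^2)$. Hence $u^2$ and $(u^2)'$ belong to $L^1\cap L^\infty$. Since $|u'|^2+\kappa^2|u|^2\ge\kappa(|u|^2)'$, we also have
\begin{equation}\label{kappa}
u'/u\ge\kappa\quad\text{on } I\quad\text{for }\l=-\kappa^2,\ \kappa>0.
\end{equation}
Put $\theta=0$ in setting (I) and $\theta=\sqrt V$ in setting (II). For $\l$ in a compact set there is $c\in(a,b)$ such that $u\ne0$ on $(a,c]$ and
\begin{equation}\label{mono}
|u(t)/u(x)|^2\le\exp\Big(-\int_t^x\theta\Big),\qquad a<t\le x\le c.
\end{equation}
In (I) this follows from Poincar\'e's inequality. In (II) it follows as above, once $V-\rea\l\ge V/4$ on $(a,c]$.

Let $s(\cdot,t)$ be the unperturbed solution with Cauchy data $(0,1)$ at $t$. For $t\le x\le c$ we have $s(x,t)=u(x)u(t)\int_t^xu^{-2}$, and so
$$
|s(x,t)u(t)|\le\rho(t)|u(x)|,\qquad \rho(t)=\int_t^b\exp\Big(-\int_t^y\theta\Big)dy\le1.
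$$
Moreover $\rho\in L^{p'}$, because in (II) we have $\rho(t)\le V(t/2)^{-1/2}+e^{t/2}$ for $t\le-2$. In particular, $uv\in L^{p'}\cap L^\infty$ for every solution $v$ with the same $\l$.

If $f\in L^1(c,b)$ and $f/u\in L^p(a,c)$, then
$$
\GG f(x)=\int_a^xs(x,t)f(t)\,dt
$$
solves $w''=(V-\l)w+f$. The ratio $w/u$ tends to $0$ at $a$, and its derivative $u^{-2}\int_a^xfu$ is bounded on $(a,c]$. For real $\l$ this is the only solution which is $o(u)$ at $a$, since $\int_a^cu^{-2}=\infty$.

Iteration of the Volterra equation $u^q=u+\GG(qu^q)$ gives a solution $u^q$ of the perturbed equation. It is entire in $\l$ and analytic in $q$, the ratio $u^q/u$ tends to $1$ at $a$, and $(u^q/u)'$ is bounded near $a$. Consequently the Wronskian of $u^q_\l$ and $u^q_\mu$ vanishes at $a$. Put
$$
E_q(\l)=u^q(b,\l)+i(u^q)'(b,\l).
$$
Then $k_{E_q}(\l,\mu)=\int_Iu^q_\l u^q_\mu$, so $E_q=A_q+iB_q$ is a de Branges function. The Weyl function $m_q=A_q/B_q$ determines $q$ by the Borg--Marchenko theorem, see \cite{Ben}. The map $f\mapsto\hat f(\l)=\int_Ifu_\l$ is unitary from the complex space $L^2(I)$ onto $\HH(E_0)$. Multiplication by $\l$ is densely defined there, as one sees by taking $f\in C_c^\infty(a,b)$.

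\subsection{The Born approximation}
For $g\in L^p$ and $w=\GG(gu)$ put
$$
e_g=w(b)+iw'(b),\qquad F_g=E_0+e_g,\qquad W_g(\l)=\int_Ig(x)u(x,\l)^2dx .
$$
Then $[E_0,F_g]=W_g$. The Dirichlet Green function equals $u(t)s(b,t)/A_0$ on the diagonal, and this function of $t$ is in $L^{p'}$. Its eigenfunction expansion and the Neumann analogue give the absolutely convergent series
\begin{equation}\label{born}
F_g=A_0\Big(1+\sum_n\frac{\int g\varphi_n^2}{\l_n-\l}\Big)
+iB_0\Big(1+\sum_n\frac{\int g\psi_n^2}{\mu_n-\l}\Big).
\end{equation}
We call an entire function $E$ \emph{normalized} if $E/E_0$ is of bounded type in $\C_+$ and $E(iy)/E_0(iy)\to1$ as $y\to+\infty$. The sums in \eqref{born} are differences of Herglotz functions and tend to $0$ along $i\R_+$ and $\R_-$. Hence every $F_g$ is normalized.

\begin{lemma}\label{uniq}
Let $\te,E_1,E_2$ be normalized, and let $\te$ be a de Branges function. If $[\te,E_1]=[\te,E_2]$, then $E_1=E_2$.
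\end{lemma}

\begin{proof}
Since $\tilde A$ and $\tilde B$ have no common zeros, $E_1-E_2=H\te$ with $H$ real entire. The function $H$ is of bounded type in $\C_+$ and $H(iy)\to0$. Apply (D3).
\end{proof}

Let $\DD$ be the real linear span of the functions $(u_\mu^2)'$, $\mu\in\R$.

\begin{lemma}\label{compl}
If $\int_I|\sigma|e^{-|x|}dx<\infty$ and $\int_I\sigma\,(u_\mu^2)'=0$ for all $\mu\le-1$, then $\sigma=0$. Consequently, $\DD$ is dense in $L^p$, and $g\mapsto W_g$ is injective on $L^p$.
\end{lemma}

\begin{proof}
Suppose that $\sigma\neq0$. Let $x_0$ be the right end of its support, and fix $c\in(a,x_0)$. Let $\l=-\kappa^2$, $\kappa\to+\infty$, and let $j$ be the solution with Cauchy data $(1,\kappa)$ at $c$. Since $V$ is bounded on $[c,x_0]$, the representation of Jost solutions \cite[Chapter 3]{March} shows that there both $j$ and $j'/\kappa$ have the form $e^{\kappa(x-c)}(1+\int_0^\infty m_0(x,t)e^{-\kappa t}dt)$. The kernels $m_0$ are bounded, and the one for $j$ has compact support. Therefore
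$$
(j^2)'(x)=2\kappa\Big(e^{2\kappa(x-c)}+\int_{-\infty}^xm(x,t)e^{2\kappa(t-c)}dt\Big)
$$
with $m$ bounded and independent of $\kappa$.

Rescale $u$ so that $u(x_0)=j(x_0)$. By \eqref{kappa}, $0<u\le Ce^{\kappa(x-c)}$ on $(a,x_0]$. The solution $d=u-j$ vanishes at $x_0$ and is $O(1)$ at $c$. Hence $|d|+|d'|/\kappa\le Ce^{-\kappa(x-c)}$ on $[c,x_0]$, and $(u^2)'-(j^2)'=O(\kappa)$ there. On $(a,c]$ the function $u$ is convex, so $0\le u'\le u'(c)=O(\kappa)$ and $\int_a^c\sigma(u^2)'=O(\kappa)$. We obtain
$$
\int_c^{x_0}\Big(\sigma(t)+\int_t^{x_0}m(x,t)\sigma(x)dx\Big)e^{2\kappa(t-c)}dt=O(1).
$$
The left-hand side is an entire function of $\kappa$ of exponential type, bounded also for $\rea\kappa\le0$. By the Phragm\'en--Lindel\"of principle it is constant, hence zero. The resulting Volterra equation gives $\sigma=0$ on $[c,x_0]$, a contradiction.

Density of $\DD$ follows by duality. For injectivity take $\sigma(x)=\int_x^bg$.
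\end{proof}

\section{A characterization theorem}\label{main}

\subsection{Main theorem}
We call the background $V$ \emph{admissible} in the following cases:
\begin{itemize}
\item[(A)] setting (I), with $V$ nonincreasing;
\item[(B)] setting (II), with $V\in C^2$, $V'<0$, $V''\ge0$, and either
$$
\text{(B1)}\quad |x|V''\le C_0|V'|\qquad\text{or}\qquad\text{(B2)}\quad |V'|\ge c_0|x|^4
$$
for some positive constant $C_0$ or $c_0$.
\end{itemize}
Put
$$
\cS=\{W_g:g\in L^p\},\qquad \Omega=\{g\in L^p: F_g\text{ is a de Branges function}\}.
$$
For real $\l$ let $v_\l$ be any real unperturbed solution with $u_\l v_\l'-u_\l'v_\l=1$.

\begin{theorem}\label{char}
Let $V$ be admissible and let $E$ be a de Branges function.

1. We have $E=E_q$ for some $q\in L^p$ if and only if $E$ is normalized and $[E_0,E]\in\cS$.

2. Let $\te=E_{\tilde q}$, where $\tilde q\in L^p$ is arbitrary. Then $E=E_q$ for some $q\in L^p$ if and only if $E$ is normalized and $[\te,E]\in\cS$.

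3. Given $g\in L^p$, the equation $[E_0,E_q]=W_g$ has a solution $q\in L^p$ if and only if $g\in\Omega$. In this case $E_q=F_g$. The map $q\mapsto g$ is a real-analytic diffeomorphism of $L^p$ onto $\Omega$. The set $\Omega$ is the connected component of $0$ in $\{g:F_g\text{ has no real zeros}\}$, and the largest open ball in $\Omega$ centered at $0$ has radius
\begin{equation}\label{eps}
\varepsilon=\Big(\sup_{\l\in\R}\dist_{L^{p'}}\big(u_\l v_\l,\ \R u_\l^2\big)\Big)^{-1}>0 .
\end{equation}
\end{theorem}

\begin{remark}\label{free}
Let $V=0$, $p=2$, $\l=z^2$ and $u=\sin(zx)/z$. The functions in \eqref{bbp} are $\mathsf A(z)=zA(z^2)$ and $\mathsf B(z)=B(z^2)$, and its left-hand side equals $-z^2[E_0,E](z^2)$. Also,
$$
-z^2W_g(z^2)=f(z)-f(0),\qquad f(z)=\frac12\int_0^1g(x)\cos 2zx\,dx,\qquad \|f\|_2^2=\frac\pi8\|g\|_2^2 .
$$
So in this case statements 1 and 2 give the criteria of \cite{BBP}. The normalization is implicit there, and it cannot be omitted. Indeed, the de Branges function $E=A_0/(\l-\l_1)+iB_0/(\l-\mu_1)$ satisfies $[E_0,E]\in\cS$ by Lemma \ref{energy} below, but $E/E_0\to0$.
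\end{remark}

\begin{remark}
The space $\cS$ does not change if $u$ is replaced by $u^{\tilde q}$ in its definition, see Section \ref{horv}. Adding a constant to $V$ only shifts $\l$. Thus for statements 1 and 2 it is enough that $V$ be admissible modulo $L^p$ and constants, and the conditions matter only near $a$.
\end{remark}

\subsection{Preliminary estimates}
For the rest of this section $V$ is admissible. Kernels are defined for $a<y\le x\le b$. We put $Q(x,y)=V(y)-V(x)\ge0$ and
$$
\Box R=R_{xx}-R_{yy}+QR,\qquad g_R=2\frac d{dx}R(x,x),\qquad \hat R(x)=\int_a^xR(x,y)u(y,\l)\,dy.
$$
Call $R$ \emph{elementary} if it is a finite sum of terms $v(x)u_\mu(y)$, where $\mu\in\R$ and $v$ is a real unperturbed solution with parameter $\mu$. Then $\Box R=0$. If $R$ is elementary, or is a $C^2$ kernel which vanishes for $y$ near $a$ locally uniformly in $x$, two integrations by parts give
\begin{equation}\label{green}
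\hat R''=(V-\l)\hat R+g_Ru+\widehat{\Box R}.
\end{equation}
By \eqref{mono} and the boundedness of $vu_\mu$,
$$
\Big|v(x)\int_a^xu_\mu u_\l\Big|\le C|u_\l(x)|\int_a^x\Big|\frac{u_\mu(t)}{u_\mu(x)}\Big|dt=o(|u_\l(x)|),\qquad x\to a.
$$
Hence $\hat R=\GG(g_Ru)$ for every elementary $R$ with $g_R\in L^p$, first for real $\l$ and then for all $\l$. In particular,
\begin{equation}\label{Kg}
\GG(gu)=\hat K_g\quad\text{for}\quad g=2\sum c_j(u_{t_j}^2)'\in\DD,\quad K_g(x,y)=\sum c_ju_{t_j}(x)u_{t_j}(y).
\end{equation}

\begin{lemma}\label{energy}
Let $x\in I$, and let $f_0\in\FF_x$ and $f_1\in L^2(a,x)$ be real. There is a unique $g\in L^2(a,x)$ such that $\GG(gu)$ has Cauchy data $(\hat f_0,\hat f_1)$ at $x$ for all $\l$. It satisfies $\|g\|_2^2\le4(\hh[f_0]+\|f_1\|_2^2)$. In case {\rm(A)}, $\int g=0$ if $f_0=0$.
\end{lemma}

\begin{proof}
The data determine $W_g$, so $g$ is unique. By density we may assume that $f_0$ and $f_1$ are finite combinations of Dirichlet eigenfunctions of $(a,x)$. Choose an elementary $R$ with $R(x,\cdot)=f_0$ and $R_x(x,\cdot)=f_1$. Put
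$$
\mathcal E(t)=\int_a^t(R_x^2+R_y^2+QR^2)(t,y)\,dy\ge0,\qquad n(t)=\int_a^tR(t,y)^2dy.
$$
The function $\mathcal E+Vn$ is locally absolutely continuous. Using $\Box R=0$ and integrating by parts, we find that its derivative is $g_R^2/4+Vn'$. Thus
\begin{equation}\label{dE}
d\mathcal E=\tfrac14g_R^2\,dt-n\,dV\ge\tfrac14g_R^2\,dt .
\end{equation}
Hence $\int_a^xg_R^2\le4\mathcal E(x)\le4(\hh[f_0]+\|f_1\|_2^2)$, and we take $g=g_R$ on $(a,x)$. If $f_0=0$, then $R(t,t)$ is a combination of squares of Dirichlet eigenfunctions, so $\int g=0$.
\end{proof}

We write $\RR_xf_1$ for the function $g$ obtained when $f_0=0$, extended by zero. The next lemma contains the main estimates.

\begin{lemma}\label{key}
There is a weight $\omega(x,y)>0$ with $\sup_x\int_a^xdy/\omega<\infty$ for which the norms
$$
\|K\|_x=\Big(\int_a^x\omega K^2(x,y)\,dy\Big)^{1/2},\qquad \|K\|_*=\Big(\int_I\|K\|_x^p\,dx\Big)^{1/p}
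$$
have the following properties.

{\rm(i)} If $\sup_x\|K\|_x<\infty$, then $K$ is the kernel of a compact operator on $L^2(I)$ of norm at most $C\sup_x\|K\|_x$.

{\rm(ii)} There is a linear map $g\mapsto K_g$ on $L^p$ with $\GG(gu)=\hat K_g$ and $\|K_g\|_x\le C\|g\|_{L^p(a,x)}$.

{\rm(iii)} If $\|T\|_*<\infty$, there is a unique $g=\RR T\in L^p$ such that $\GG\hat T$ and $\GG(gu)$ have the same Cauchy data at $b$ for all $\l$. Moreover $\|g\|_p\le C\|T\|_*$. If $T$ vanishes for $x>x_0$, so does $g$. In case {\rm(A)}, $\int g=0$.
\end{lemma}

\begin{proof}
The condition on $\omega$ gives $|\hat T(x)|\le C\|T\|_x\sup_{y\le x}|u(y)|$. So the identities in (ii) and (iii) are preserved under limits, and it suffices to argue on dense sets. In (ii) we take $g\in\DD$ and $K=K_g$ from \eqref{Kg}. Uniqueness in (iii) follows from Lemma \ref{compl}.

\smallskip\noindent\emph{Case {\rm(A)}.} Take $\omega=1$. The kernels in (i) are Hilbert--Schmidt. Computing the Wronskian with $u_\mu$ at $x$, we get
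\begin{equation}\label{dual}
\int(\RR_xf)\,u_\mu^2=u_\mu(x)\hat f(\mu).
\end{equation}
Hence $\int_0^xK(x,y)f(y)dy=\int_0^x(\RR_xf)(t)K(t,t)dt$. Since $K(t,t)=\frac12\int_0^tg$ and $\|\RR_x\|\le2$, this gives $\|K\|_x\le\|g\|_{L^1(0,x)}$, and (ii) follows. For (iii) put
\begin{equation}\label{duh}
\RR T=\int_I\RR_xT(x,\cdot)\,dx,\qquad \|\RR T\|_2\le2\int_I\|T(x,\cdot)\|_2\,dx .
\end{equation}
The integrand is measurable by \eqref{dual} and Lemma \ref{compl}. To the right of $x$ it produces the solution $s(\cdot,x)\hat T(x)$, so the Cauchy data at $b$ agree.

\smallskip\noindent\emph{Case {\rm(B)}: common estimates.} Put $x=\xi+\eta$ and $y=\xi-\eta$, and write $K[\xi,\eta]$ for $K(x,y)$. Note that $|\xi|=|x|+\eta\ge|y|/2$. We have $K_{\xi\eta}+QK=0$ and $K_\xi[\xi,0]=g(\xi)/2$. For any multiplier $m$,
\begin{equation}\label{forw}
\partial_\eta(mK_\xi^2)+\partial_\xi(mQK^2)=m_\eta K_\xi^2+(mQ)_\xi K^2 .
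\end{equation}
For $m=1$ the right-hand side is nonpositive, since $Q_\xi=V'(y)-V'(x)\le0$. Fix $x$ and put $N=\|g\|_{L^2(-\infty,x)}$. Integrate \eqref{forw} over $\{\xi+\eta\le x,\ 0\le\eta\le\ell\}$. There is no flux from $\xi=-\infty$, because $\iint QK^2<\infty$. As $\ell$ is arbitrary, we get
\begin{equation}\label{f1}
\sup_\eta\int_{-\infty}^{x-\eta}K_\xi^2\,d\xi\le\frac{N^2}4,\qquad
\int_0^\infty(QK^2)[x-\eta,\eta]\,d\eta\le\frac{N^2}4 .
\end{equation}
Let $X\ge|x|+1$, and let $m\ge0$ be any bounded multiplier for which the right-hand side of \eqref{forw} is nonpositive. Integration over $\{\xi\le-X,\ 0\le\eta\le1\}$ gives
\begin{equation}\label{f2}
\int_0^1(mQK^2)[-X,\eta]\,d\eta\le\frac14\int_{-\infty}^{-X}m[\xi,0]\,g(\xi)^2d\xi .
\end{equation}
By the first bound in \eqref{f1}, for $\ell\le1$,
\begin{equation}\label{f3}
J(\ell):=\int_0^\ell\eta K[x-\eta,\eta]^2d\eta\le2\int_0^1\eta K[-X,\eta]^2d\eta+(X-|x|)\ell^2N^2 .
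\end{equation}

\smallskip\noindent\emph{Case {\rm(B2)}.} Take $\omega=|y|^{3/2}$. Then $\|K(x,\cdot)\|_2\le|x|^{-3/4}\|K\|_x$ for every kernel. Hence the kernels in (i) are Hilbert--Schmidt, and (iii) follows from \eqref{duh}.

We have $Q\ge\eta|V'(\xi)|\ge c_0\eta|\xi|^4$. For $\ell\le\ell_0=(|x|+1)^{-5/2}$ use \eqref{f2} and \eqref{f3} with $m=1$ and $X=\ell^{-2/5}$. This gives $J(\ell)\le C\ell^{8/5}N^2$. Summing over dyadic intervals, we obtain
$$
\int_0^{\ell_0}K[x-\eta,\eta]^2d\eta\le C\ell_0^{3/5}N^2\le C|x|^{-3/2}N^2 .
$$
For $\eta\ge\ell_0$ we have $\omega\le CQ$, and \eqref{f1} applies. This proves (ii).

\smallskip\noindent\emph{Case {\rm(B1)}: properties {\rm(i)} and {\rm(ii)}.} Put $\nu(Y)=|V'(-Y)|$ for $Y\ge1$. Then $\nu$ is nondecreasing and $Y^{-C_0}\nu(Y)$ is nonincreasing. Since $V(-Y)\le CY\nu(Y)$, we have $\int_1^\infty dY/(Y\nu(Y))<\infty$. Take
$$
\omega=\eta\,\nu\big(\max\{|y|,\eta^{-\delta}\}\big),\qquad \delta=1/(C_0+1).
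$$
Then $1/\omega\le\chi(\eta):=1/\big(\eta\,\nu(\max\{\eta,\eta^{-\delta}\})\big)$, and $\chi\in L^1(0,\infty)$.

By the Cauchy--Schwarz inequality, $|Kf(x)|^2\le\|K\|_x^2\int|f(y)|^2\omega^{-1}dy$. Integration in $x$ gives the norm bound in (i). The part of $K$ where $|y|\le r$ and $\eta\ge1/r$ is Hilbert--Schmidt. On the rest, $1/\omega\le\min\{\chi(\eta),1/(\eta\nu(r^\delta))\}$, and the integral of this function tends to $0$ as $r\to\infty$. So the operator is compact.

We have $\eta\nu(|y|)\le C\eta\nu(|\xi|)\le CQ$. In view of \eqref{f1}, for (ii) it remains to treat the weight $\eta\nu(\eta^{-\delta})$ on $\eta\le1$. From $Q/\eta=\int_{-1}^1|V'(\xi+t\eta)|dt$ we see that $|\partial_\eta\log(Q/\eta)|\le C_0$. Hence $m=e^{-C_0\eta}\eta/Q$ satisfies $m_\eta\le0$ and $(mQ)_\xi=0$. Now \eqref{f2} and \eqref{f3} with $X=|x|+Y$ give
$$
J(Y^{-1/\delta})\le C\int_{-\infty}^{x-Y}\frac{g(t)^2}{\nu(|t|)}dt+Y^{1-2/\delta}N^2,\qquad Y\ge1 .
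$$
By Fubini's theorem and the bound $\nu'(Y)\le CY^{C_0-1}$,
$$
\int_0^1\eta\,\nu(\eta^{-\delta})K[x-\eta,\eta]^2d\eta=\nu(1)J(1)+\int_1^\infty J(Y^{-1/\delta})\,d\nu(Y)\le CN^2 .
$$

\smallskip\noindent\emph{Case {\rm(B1)}: property {\rm(iii)}.} First let $T$ be smooth, with compact support in $\{y<x,\ X<|x|<2X\}$, where $X\ge1$. Let $R$ be the classical solution of the wave equation $\Box R=-T$ which vanishes for $x\ge-X$. By finite propagation speed, its support is bounded in each region $x\ge x_0$. Put $\alpha=|\xi|$ and $\beta=(C_0+1)\eta$. Then
$$
\partial_\eta(\alpha R_\xi^2+\beta QR^2)+\partial_\xi(\beta R_\eta^2+\alpha QR^2)=DR^2-2T(\alpha R_\xi+\beta R_\eta),
$$
where $D=C_0Q+(|x|+\eta)Q_\xi+\beta Q_\eta$. By (B1), $|x||Q_\xi|=|x|\int_y^xV''\le C_0Q$. Also $Q_\eta=|V'(x)|+|V'(y)|\ge|Q_\xi|$. Thus $D\ge0$.

Put $M^2=2\iint|T|(\alpha|R_\xi|+\beta|R_\eta|)\,d\xi d\eta<\infty$. Integrating over the regions $\{x\ge x_0,\ \eta\ge\eta_0\}$, we get
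$$
\int_{\eta=\eta_0}\alpha R_\xi^2\,d\xi\le M^2,\qquad \int_{x=x_0}(\alpha R_\xi^2+\beta R_\eta^2)\,d\eta\le M^2
$$
for all $\eta_0\ge0$ and all $x_0$. We use these bounds to estimate $M^2$ itself. On the support of $T$ we have $\alpha\le3X$ for $\eta\le X$, and $\alpha\le3\eta$ for $\eta\ge X$. Apply the first bound to the term with $R_\xi$ on $\eta\le X$, and the second bound to everything else. This yields
$$
M\le C\sqrt X\int_0^X\Big(\int T^2d\xi\Big)^{1/2}d\eta+C\int_{-2X}^{-X}\Big(\int\eta T^2d\eta\Big)^{1/2}dx\le C\sqrt X\,\|T\|_* ,
$$
where we used $1/\omega\le\chi\in L^1$ and $\omega\ge\nu(1)\eta$. So $g=g_R$ is supported in $|x|\ge X$, and
\begin{equation}\label{block}
\int|x|g^2dx\le CX\|T\|_*^2 .
\end{equation}

Inequality \eqref{dE} holds for $R$ on $x\le-2X$, so $\int(R_y^2+QR^2)dy$ is bounded there. Since $Q\ge\nu(1)(x-y)$, the norms $\|R(x,\cdot)\|_2$ are bounded. By \eqref{mono}, $\hat R=o(u)$ at $-\infty$. Now \eqref{green} gives $\hat R=\GG(gu)-\GG\hat T$. As $\hat R$ vanishes near $b$, we have $g=\RR T$.

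Finite sums $T=\sum T_j$ of such kernels, with $X=2^j$, are dense. For $g_j=\RR T_j$ we have
$$
\Big|\sum_j g_j(x)\Big|^2\le\sum_{2^j\le|x|}2^j\cdot\sum_j2^{-j}g_j(x)^2\le2|x|\sum_j2^{-j}g_j(x)^2 .
$$
So \eqref{block} gives $\|\RR T\|_2^2\le C\sum\|T_j\|_*^2=C\|T\|_*^2$. The support property is clear from the construction.
\end{proof}

\subsection{Proof of Theorem \ref{char}}
We prove statements 1 and 3 first, and statement 2 last.

\medskip\noindent\textbf{Necessity in statement 1.}
For $q_1,q_2,\ldots\in L^p$ put $w_0=u$ and $w_n=\GG(q_nw_{n-1})$. Define recursively
$$
g_{1,x}=q_1\mathbf 1_{(a,x)},\qquad K_n(x,\cdot)=K_{g_{n,x}}(x,\cdot),\qquad g_{n+1,x}=\RR\big(\mathbf 1_{(a,x)}q_{n+1}K_n\big),
$$
where $\mathbf 1_{(a,x)}q_{n+1}$ acts in the first variable. The maps $x\mapsto g_{n,x}$ are continuous in $L^p$, so the kernels are measurable. By induction and Lemma \ref{key}, $g_{n,x}$ vanishes to the right of $x$, and $w_n$ has the same Cauchy data at $x$ as $\GG(g_{n,x}u)$. In particular $w_n=\hat K_n$. Moreover,
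$$
\|g_{n+1,x}\|_p^p\le C\int_a^x|q_{n+1}(t)|^p\|g_{n,t}\|_p^p\,dt .
$$
Put $\NN_n(q_1,\dots,q_n)=g_{n,b}$. Then $\NN_n$ and $K_n$ are $n$-linear, and
\begin{equation}\label{series}
\|\NN_n\|_p+\sup_x\|K_n\|_x\le C^n\Big(\int_{x_1<\dots<x_n}\prod_j|q_j(x_j)|^p\,dx_j\Big)^{1/p}.
\end{equation}
If all $q_j=q$, the right-hand side is $C^n\|q\|_p^n(n!)^{-1/p}$. Hence $\NN(q)=\sum_n\NN_n(q,\dots,q)$ and the compact operator $K^q=\sum_nK_n$ are analytic on all of $L^p$, and
\begin{equation}\label{direct}
E_q=F_{\NN(q)},\qquad u^q_\l=(1+K^q)u_\l .
\end{equation}
This proves necessity and shows that $\NN(L^p)\subset\Omega$. The map $\NN$ is injective by the Borg--Marchenko theorem. Its derivative at $0$ is the identity, so it has an analytic inverse near $0$. In case (A), $\int\NN(q)=\int q$.

\medskip\noindent\textbf{The set $\Omega$.}
We will use the following \emph{extrapolation principle}. Let $Z$ be a Banach space of functions with continuous point evaluations. Suppose that a function $P(\zeta)$ is given for each $\zeta$ in a real Banach space, and that the values of $P(\tau\zeta)$ are polynomials in $\tau$ of degree at most $d$. If $P$ is an analytic map into $Z$ near $0$, then it is an analytic map into $Z$ everywhere. Indeed, Lagrange interpolation gives $P(\zeta)=\sum_{j=0}^dc_jP(\tau_j\zeta)$ with $\tau_j$ as small as we like.

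For small $g=\NN(q)$, formula \eqref{direct} gives
\begin{equation}\label{gram}
k_{F_g}(\l,\mu)=\int_I(\Gamma(g)u_\l)\,u_\mu
\end{equation}
with $\Gamma(g)=(1+K^q)^*(1+K^q)$. The left-hand side is quadratic in $g$. By extrapolation, \eqref{gram} holds for all $g\in L^p$, where $\Gamma(g)-1$ is a compact self-adjoint operator depending continuously on $g$.

\begin{lemma}\label{omega}
We have $g\in\Omega$ if and only if $\Gamma(g)$ is positive and invertible. Hence $\Omega$ is open, and $\HH(F_g)=\HH(E_0)$ with equivalent norms for $g\in\Omega$. If $g\in\partial\Omega$, then $F_g$ has a real zero.
\end{lemma}

\begin{proof}
The `if' part follows from \eqref{gram}. Let $g\in\Omega$. Then $\Gamma(g)\ge0$. Since $\Gamma(g)$ is Fredholm, \eqref{gram} shows that $\HH=\HH(F_g)$ is the image of $(\ker\Gamma(g))^\perp$ under $f\mapsto\hat f$. So $\HH(E_0)/\HH$ has finite dimension. Suppose that it is nonzero.

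Every class has a representative $G$ with $G(0)=0$. By (D1), $G\mapsto G/\l$ induces an operator on the quotient. It is onto, because multiplication by $\l$ is densely defined. So it has an eigenvalue $1/w\ne0$. Thus $(w-\l)G/\l\in\HH$ for some $G\notin\HH$. By (D1), $G/\l\in\HH$, and then $G\in\HH$, a contradiction.

Finally, let $g\in\overline\Omega$, and let $F_g$ have no real zeros. By Hurwitz's theorem, $\overline{F_g(\bar\l)}/F_g(\l)$ is analytic and bounded by $1$ in $\C_+$. It is not constant, since $\Gamma(g)\ne0$. Hence $g\in\Omega$.
\end{proof}

\medskip\noindent\textbf{Elementary moves.}
For an entire function $E=A+iB$ and $\mu,t\in\R$ put $k=k_E(\cdot,\mu)$, and define $E^*=A^*+iB^*$ by
\begin{equation}\label{move}
A^*=A-tA(\mu)k,\qquad B^*=B-tB(\mu)k-tA(\mu)^2A^* .
\end{equation}
Direct substitution gives $k_{E^*}(\l,w)=k_E(\l,w)-tk(\l)k(w)$. We call \eqref{move} a \emph{move} if $tk(\mu)<1$. By the Cauchy--Schwarz inequality, moves preserve the class of de Branges functions. Another substitution shows that the inverse of a move is the move with the same $\mu$ and the parameter $-t/(1-tk(\mu))^2$.

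For $E=E_q$ a move is the classical double commutation, see \cite{GT}. Namely, put $\gamma=t/(1-tk(\mu))$ and $n(x)=1+\gamma\int_a^x(u^q_\mu)^2$. The function $n$ is monotone and $n(b)=1/(1-tk(\mu))$, so it is bounded away from $0$. Hence $q^*=q-2(\log n)''$ belongs to $L^p$ and depends analytically on $(q,t)$. The function
$$
u^q_\l(x)-\frac{\gamma\,u^q_\mu(x)}{n(x)}\int_a^xu^q_\mu u^q_\l
$$
solves the equation with $q^*$ and is asymptotic to $u_\l$ at $a$. Its Cauchy data at $b$ show that $E_{q^*}=E_q^*$.

Thus for small $(g,t)$ we have $F_g^*=F_{g^*}$, with $g^*\in L^p$ analytic in $(g,t)$. Since \eqref{move} is polynomial, extrapolation gives the same for all $(g,t)$. So moves act continuously on $\Omega$ and preserve $\NN(L^p)$. In case (A) we have $\int q^*=\int q-2tA(\mu)^2$, and hence, by analyticity,
\begin{equation}\label{mean}
\int g^*=\int g-2tA(\mu)^2\qquad\text{whenever } F_g=A+iB .
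\end{equation}
The tangent vector $d_\mu=d_\mu(g)=-\partial_tg^*|_{t=0}$ is determined by
$$
e_{d_\mu}=A(\mu)k+i\big(B(\mu)k+A(\mu)^2A\big).
$$
The functions $A_0/(\l-\l_n)$ and $B_0/(\l-\mu_n)$ are multiples of $\hat\varphi_n$ and $\hat\psi_n$. By Lemma \ref{energy}, $A_0/(\l-\l_n)$ and $iB_0/(\l-\mu_n)$ have the form $e_h$. Let $\mathcal Y$ be the span of these $h$.

\begin{lemma}\label{dense}
The closure of $\mathcal Y$ contains all $g\in L^p$ with $\int g=0$ in case {\rm(A)}, and equals $L^2$ in case {\rm(B)}. For every $g\in\Omega$ the vectors $d_\mu(g)$, $\mu\in\R$, span a dense subspace of $L^p$.
\end{lemma}

\begin{proof}
By Lemma \ref{energy}, $\overline{\mathcal Y}$ contains every $h$ such that $e_h=\hat f_0+i\hat f_1$ with real $f_0\in\FF_b$ and $f_1\in L^2$. By \eqref{Kg}, this includes all $h\in\DD$ with $K_h(b,b)=\frac12\int h=0$. Hence any $\sigma\in L^{p'}$ which annihilates $\mathcal Y$ acts on $\DD$ as a multiple of the integral. By Lemma \ref{compl}, $\sigma$ is constant. This proves the first assertion.

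Let $F_g=A+iB$, and let $\mathcal Z$ be the set of $e_h$ with $h$ in the closed span of the vectors $d_\mu(g)$. By Lemma \ref{omega}, (D2) applies to $F_g$. If $A(\mu)=0$, then $e_{d_\mu}=iB(\mu)k$. So (D2) and Lemma \ref{energy} show that $i\hat f_1\in\mathcal Z$ for all real $f_1\in L^2$.

At a zero $\mu=\beta_n$ of $B$ we have $e_{d_\mu}=A(\beta_n)^2\big(iA-B/(\l-\beta_n)\big)$. Taking differences, we get $B/((\l-\beta_1)(\l-\beta_n))\in\mathcal Z$ for $n\ne1$. Let $f_0\in C_c^\infty(a,b)$ be real. The function $(\l-\beta_1)\hat f_0\in\HH(F_g)$ vanishes at $\beta_1$. By (D2), it is a limit of combinations of $B/(\l-\beta_n)$, $n\ne1$. Division by $\l-\beta_1$ is continuous by the closed graph theorem. So $\hat f_0$ is a limit of real elements of $\mathcal Z$ in the graph norm of multiplication by $\l$. This norm dominates $\hh^{1/2}$: if $\l\hat f=\hat h$, then $f\in\FF_b$ and $\hh[f]=\sum\l_n\langle f,\varphi_n\rangle^2=\langle h,f\rangle$. By Lemma \ref{energy}, $\hat f_0\in\mathcal Z$, and the same follows for all real $f_0\in\FF_b$.

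Thus the closed span contains $\mathcal Y$. In case (A) it also contains a vector of nonzero mean, since $\int d_\mu=2A(\mu)^2$ by \eqref{mean}.
\end{proof}

\medskip\noindent\textbf{Sufficiency in statement 1.}
Let $E$ be normalized and $[E_0,E]=W_{g_0}$. By Lemma \ref{uniq}, $E=F_{g_0}$, so $g_0\in\Omega$. Let $\CC$ be the closure in $\Omega$ of the orbit of $g_0$ under finite sequences of moves. It is invariant under moves. We will show that $0\in\CC$.

\emph{The set $\CC$ is open.} Let $g_1\in\CC$, let the closed ball of radius $3r$ about $g_1$ lie in $\Omega$, and let $\|h-g_1\|<r$. The set $\CC'=\{g\in\CC:\|g-h\|\le2r\}$ is complete. Ekeland's variational principle \cite{Ek} gives $g\in\CC'$ with $\|g-h\|<r$ and
\begin{equation}\label{ek}
\|g'-h\|\ge\|g-h\|-\tfrac12\|g'-g\|\qquad\text{for all } g'\in\CC' .
\end{equation}
Suppose that $\Delta=\|g-h\|>0$. By Lemma \ref{dense}, some finite combination $v$ of the vectors $d_\mu(g)$ satisfies $\|v-(h-g)\|\le\Delta/4$. Composing finitely many moves, we get points $g'=g+\tau v+O(\tau^2)$ of $\CC'$ as $\tau\to+0$. Then \eqref{ek} gives $(1-\frac34\tau)\Delta\ge(1-\frac58\tau)\Delta+O(\tau^2)$, which is false. So $h=g\in\CC$. Thus $\CC$ is a union of components of $\Omega$.

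\emph{The set $\CC$ meets $\mathcal Y$.} In case (B) this follows from Lemma \ref{dense}. In case (A) it suffices to find a point of $\CC$ with zero mean. For $\mu=-\kappa^2\to-\infty$, formulas \eqref{gram}, \eqref{kappa} and \eqref{born} give
$$
k_E(\mu,\mu)\le\|\Gamma(g_0)\|A_0(\mu)^2/(2\kappa)=o(A(\mu)^2).
$$
So for large $\kappa$ the parameter $t=\int g_0/(2A(\mu)^2)$ defines a move, and $\int g_0^*=0$ by \eqref{mean}.

\emph{Every $g\in\mathcal Y\cap\Omega$ is connected to $0$ in $\Omega$.} For all large $N$ we have
$$
F_g=A_0\prod_{n\le N}\frac{\l-\alpha_n}{\l-\l_n}+iB_0\prod_{n\le N}\frac{\l-\beta_n}{\l-\mu_n}
$$
with all $\alpha_n,\beta_n<\mu_{N+1}$. By interlacing, $\beta_1<\alpha_1<\dots<\beta_N<\alpha_N$. Move $\alpha_n$ and $\beta_n$ linearly to $\l_n$ and $\mu_n$. This gives a path in $\mathcal Y$ from $g$ to $0$ along which no real zeros of $F_g$ appear. By Lemma \ref{omega} it stays in $\Omega$.

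Hence $0\in\CC$. So finitely many moves take $g_0$ into the neighborhood of $0$ covered by $\NN$. Reversing them, we get $g_0\in\NN(L^p)$, that is, $E=E_q$.

\medskip\noindent\textbf{Proof of statement 3.}
We have shown that $\NN$ is an analytic bijection of $L^p$ onto $\Omega$. Near any point, $\NN^{-1}$ is a composition of moves, the local inverse at $0$, and maps $q\mapsto q^*$ with analytic parameters. So it is analytic. In particular $\Omega$ is connected, and by Lemma \ref{omega} it is the stated component.

For real $\l$ we have $s(x,t)=v_\l(x)u_\l(t)-u_\l(x)v_\l(t)$. Hence $F_g(\l)=0$ if and only if $\int gu_\l^2=0$ and $\int gu_\l v_\l=1$. By the Hahn--Banach theorem,
\begin{equation}\label{hb}
\inf\{\|g\|_p:F_g(\l)=0\}=1/\dist_{L^{p'}}(u_\l v_\l,\R u_\l^2).
\end{equation}
This gives \eqref{eps}. The radius is positive because $\Omega$ is open.

\medskip\noindent\textbf{Proof of statement 2.}
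Let $\tilde g=\NN(\tilde q)$, and suppose first that $\tilde q$ is small. By \eqref{series}, the operators
$$
U_1h=\sum_{n\ge1}\NN_n(h,\tilde q,\dots,\tilde q),\qquad U_2h=\sum_{n\ge1}\NN_n(\tilde q,\dots,\tilde q,h)
$$
are close to the identity. The solution of $w=\GG(hu+\tilde qw)$ has $w(b)+iw'(b)=e_{U_1h}$. Computing its Wronskian with $u^{\tilde q}$, we get
$$
[\te,e_{U_1h}]=\int_Ihu\,u^{\tilde q}=W_{U_2h}.
$$
So for small $\tilde g$,
\begin{equation}\label{WW}
[F_{\tilde g},e_h]=W_{\WW(\tilde g)h},\qquad h\in L^p,
\end{equation}
where $\WW(\tilde g)=U_2U_1^{-1}$ is invertible. By extrapolation, \eqref{WW} holds for all $\tilde g$, with bounded operators $\WW(\tilde g)$ depending continuously on $\tilde g$. For $\tilde g\in\Omega$ they are injective by Lemmas \ref{uniq} and \ref{compl}.

Formula \eqref{move} multiplies the column $(A,B)^T$ by a matrix of determinant $1$ which depends only on $\l,\mu,t$ and $E(\mu)$. Hence, if $e_h(\mu)=0$,
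$$
[F_{\tilde g}^*,F_{\tilde g+h}^*]=[F_{\tilde g},F_{\tilde g+h}]=[F_{\tilde g},e_h].
$$
So the range of $\WW(\tilde g^*)$ contains the image under $\WW(\tilde g)$ of a subspace of codimension at most $2$. Every point of $\Omega$ is obtained from a small one by finitely many moves. Therefore $\WW$ is Fredholm throughout $\Omega$. Since $\Omega$ is connected, its index is $0$, and so $\WW(\tilde g)$ is invertible.

If $E=E_q=F_g$, then $[\te,E]=[\te,e_{g-\tilde g}]\in\cS$. Conversely, let $E$ be normalized and $[\te,E]\in\cS$. Then $[\te,E]=[\te,F_{\tilde g+h}]$ for some $h\in L^p$. By Lemma \ref{uniq}, $E=F_{\tilde g+h}$, and statement 1 applies.\qed

\section{Horv\'ath's theorem}\label{horv}

Horv\'ath \cite{Horvath} described the sets on which the Weyl function determines a regular potential, and \cite{BBP} rederived the case $p=2$ from \eqref{bbp}. Related results for Bessel operators are in \cite{XYB,DLL}. Theorem \ref{char} gives such a description for every admissible background and every individual potential.

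\begin{theorem}
Let $V$ be admissible, $\tilde q\in L^p$ and $\Lambda\subset\C$. The set of $q\in L^p$ with $m_q=m_{\tilde q}$ on $\Lambda$ is homeomorphic to an open neighborhood of $0$ in the space $\{h\in L^p:W_h|_\Lambda=0\}$. In particular, the values of $m_{\tilde q}$ on $\Lambda$ determine $\tilde q$ in $L^p$ if and only if $\Lambda$ is a uniqueness set for $\cS$.
\end{theorem}

\begin{proof}
The equality $m_q(\l)=m_{\tilde q}(\l)$ means that $[\te,E_q](\l)=0$. By \eqref{WW}, $[\te,E_q]=W_h$ with $h=\WW(\tilde g)(\NN(q)-\tilde g)$. The map $q\mapsto h$ is a diffeomorphism of $L^p$ onto an open set containing $0$.
\end{proof}

Since $[\te,E_q]=\int(q-\tilde q)u^qu^{\tilde q}$, differentiating this diffeomorphism at $\tilde q$ also shows that $\cS=\{\int h\,(u^{\tilde q})^2:h\in L^p\}$.

\section{Sharpness}\label{sharp}

Neither the condition $\int dx/V<\infty$ nor monotonicity can be omitted from Theorem \ref{char}. Note that $u$, $E_0$, $W_g$ and the normalization make sense whenever the spectrum is discrete.

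\begin{theorem}\label{fail}
In each of the following cases there are $g\in L^p$ of arbitrarily small norm such that no normalized de Branges function $E$ satisfies $[E_0,E]=W_g$.

1. $I=(-\infty,-1]$, $p=2$, and $V\ge1$ is any convex function with $V'<0$ and $\int dx/V=\infty$.

2. $I=(0,1]$, $1\le p\le2$, and $V=\sum_{n\ge1}n^416^n\mathbf 1_{J_n}$, where $J_n=[4^{-n},2\cdot4^{-n}]$. Here $0\le V\le Cx^{-2}\log^4(1/x)$.
\end{theorem}

\begin{proof}
1. Put $r(t)=V(t-1)^{-1/2}$. Testing with a tent function of half-width $r(t)$, we get
$$
\sum_n\frac{\varphi_n(t)^2}{\l_n}=\sup_{f\in\FF_b}\frac{|f(t)|^2}{\hh[f]}\ge\frac{r(t)}3,\qquad t\le-2 .
$$
Let $g$ be any positive multiple of $r(t)/(1+\int_t^{-1}r^2)$. Then $g\in L^2\cap L^\infty$ and $\int gr=\infty$. So the bounded numbers $c_n=\int g\varphi_n^2\ge0$ satisfy $\sum c_n/\l_n=\infty$. Since $V\ge c|x|$, comparison with the Airy operator gives $\l_n\ge c'n^{2/3}$, and so $\sum c_n/\l_n^2<\infty$. Hence the Herglotz function
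$$
\Sigma(\l)=\sum_nc_n\Big(\frac1{\l_n-\l}-\frac1{\l_n}\Big)
$$
satisfies $\Sigma(iy)=o(y)$ and $\rea\Sigma(iy)\to-\infty$.

Suppose that $E=A+iB$ is a normalized de Branges function with $[E_0,E]=W_g$. Then $A/A_0$ is of bounded type in $\C_+$. We have
$$
\frac A{A_0}=\frac E{E_0}-\frac{iW_g}{A_0E_0},\qquad |W_g(\l)|\le\|g\|_\infty k_{E_0}(\l,\bar\l)\le\|g\|_\infty\frac{|A_0E_0|}{\ima\l}.
$$
So $A/A_0\to1$ along $i\R_+$. At $\l_n$ the equation reads $-B_0A=c_nA_0'B_0$. Hence $A/A_0-\Sigma$ is entire. By (D3) it is constant, which contradicts $\rea\Sigma(iy)\to-\infty$.

2. Lemma \ref{uniq} and formula \eqref{hb} hold throughout setting (I). So it suffices to show that the distances in \eqref{hb} are unbounded. Let $x_n$ be the center of $J_n$, and let $\l$ be the lowest eigenvalue on $(0,x_n)$ with the Neumann condition at $x_n$. Testing on the gap to the left of $J_n$ gives $0<\l\le4\pi^216^n$. Thus $\kappa=(n^416^n-\l)^{1/2}\sim n^24^n$. On $J_n$ we may take $u_\l=\cosh\kappa(x-x_n)$ and $v_\l=\kappa^{-1}\sinh\kappa(x-x_n)$. Then $u_\l v_\l$ is odd about $x_n$, while $u_\l^2$ is even. So the distance is at least
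$$
\|u_\l v_\l\|_{L^1(J_n)}=\frac{\cosh(\kappa4^{-n})-1}{2\kappa^2},
$$
which tends to infinity.
\end{proof}

We can also compute the best constant in the third statement of \cite[Theorem 2]{BBP}. There the operator must be positive, in the sense that all zeros of $A$ and $B$ are positive.

\begin{corollary}
Let $V=0$. Every real even $f\in PW_2$ with $\|f\|_2<\sqrt{3\pi/8}$ satisfies \eqref{bbp} for a unique $q\in L^2(0,1)$, and the corresponding operator is positive. The constant cannot be increased.
\end{corollary}

\begin{proof}
By Remark \ref{free}, the condition means that $\|g\|_2<\sqrt3$. For $F_g=A+iB$ and $\ima z\ge0$,
$$
e^{iz}\big(B(z^2)-izA(z^2)\big)=1+\int_0^1g(x)e^{izx}\frac{\sin zx}z\,dx .
$$
The integral has modulus at most $\int x|g|\le\|g\|_2/\sqrt3<1$. So on this ball $F_g$ has no real zeros and $B(0)\ne0$. By Theorem \ref{char} the ball lies in $\Omega$. The lowest zero of $B$ is a lowest eigenvalue, so it depends continuously on $q$ and stays positive. The zeros of $A$ are larger. For $g=-3x$ we have $\|g\|_2=\sqrt3$ and $B(0)=0$, so no positive operator corresponds to this $g$.
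\end{proof}

\begin{remark}
Let $V\ge1$ be a $C^2$ function on the half-line with $V'<0\le V''$, and suppose that $|x|V''/|V'|$ has a finite or infinite limit at $-\infty$. Then (B1) or (B2) holds. By Theorems \ref{char} and \ref{fail}, the conclusion of Theorem \ref{char} is true for such $V$ exactly when $\int dx/V<\infty$. We have not been able to decide whether convexity and this integral condition suffice without any regularity of growth. The range $p>2$ for unbounded $V$ also remains open.
\end{remark}

\end{document}
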